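\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\one}{\mathbf{1}}

\title[Logarithmic bounds of moments]{Logarithmic bounds of moments for long range operators: typical and exceptional potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Long range operators, quantum dynamics, multi-scale analysis, discrepancy, prevalence.}
\subjclass[2020]{81Q10 (primary); 47B39, 11K38 (secondary)}

\begin{document}

\begin{abstract}
We bound the moments of long range operators on $\Z^d$ by the extent of chains of bad sites. For almost every analytic potential at large coupling, the $p$th moment is $O((\log t)^p)$ for all phases and all Diophantine shifts and skew-shifts, in arbitrary dimension. For $d=1$ and $b\geq2$ frequencies, we lower the known exponent $pb$ to $p(b+1)/2$ for every non-constant analytic potential, and we prove that the bound $O((\log t)^p)$ fails for Baire generic ones.
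\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the speed at which a wave packet spreads under a bounded self-adjoint operator $H$ on $\ell^2(\Z^d)$. For $p>0$ and a finitely supported $\phi$, the speed is measured by the moments
\[
\langle|X_H|_\phi^p\rangle(t)=\sum_{n\in\Z^d}|n|^p|(e^{-itH}\phi,\delta_n)|^2
\]
and their time averages
\[
\langle|\tilde X_H|_\phi^p\rangle(T)=\frac2T\int_0^\infty e^{-2t/T}\langle|X_H|_\phi^p\rangle(t)\,dt .
\]

When the potential is sampled along an orbit in $\T^b$, the moments need not be bounded for every phase, even at large coupling. One therefore looks for slowly growing bounds which hold for all phases. On $\Z$, sub-polynomial bounds were found by Damanik and Tcheremchantsev \cite{DT07,DT08} and extended in \cite{HJ,JL}, and logarithmic bounds were found by Jitomirskaya and Powell \cite{JP}. Shamis and Sodin \cite{SS} obtained logarithmic bounds on $\Z^d$. Liu \cite{Liu23} then proved that if a box of size $N$ contains at most $N^{1-\delta}$ bad sites, the moments are at most $(\log t)^{p/\delta+\varepsilon}$.

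The later improvements come from better values of $\delta$. For one frequency, Liu's criterion gives the exponent $p+\varepsilon$, and Liu and Wang \cite{LW} showed that $p$ cannot be lowered for a class of even potentials. For $d=1$ and almost every frequency in $\T^b$, the best exponent known to us is $pb+\varepsilon$, due to Liu, Powell, Tang, Wang, Zhang and Zhou \cite{LPTWZZ}, who left its sharpness open. Skew-shifts are treated in \cite{LPW}. When $d\ge2$ and $b\geq2$, the logarithmic bounds we know of require $d=b=2$ \cite{SS,Liu23}.

We replace the count of bad sites by a condition on how they connect (Theorem \ref{main}). This removes the loss of $\varepsilon$ from Liu's theorem (Corollary \ref{cor}). We then ask whether
\begin{equation}\label{clean}
\sup_{x\in\T^b}\langle|X_{H_x}|_\phi^p\rangle(t)\leq C(\log t)^p,\qquad t\geq2,
\end{equation}
holds for analytic potentials in any number of frequencies. The answer has three parts.
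\begin{enumerate}
\item For almost every potential, in the sense of prevalence, \eqref{clean} holds at large coupling. This covers all $d$ and $b$, and all Diophantine shifts and skew-shifts (Theorem \ref{typ}). For Schr\"odinger operators on $\Z$ with $b\geq2$ and almost every frequency, positive Lyapunov exponents suffice (Theorem \ref{every}).
\item For every potential in the setting of \cite{LPTWZZ}, the exponent $pb$ can be lowered to $p(b+1)/2$ (Theorem \ref{every}). This rests on a semi-algebraic discrepancy bound with the optimal exponent (Theorem \ref{disc}).
\item For $b\geq2$, \eqref{clean} is false for a residual set of analytic potentials with positive Lyapunov exponents (Theorem \ref{false}). So an exceptional set of potentials cannot be avoided in (1).
\end{enumerate}

Several of our ideas have earlier sources. Barriers of good sites were used on $\Z$ in \cite{JL,Liou}, and the contour integral in Section 3 is from \cite{DT08}. Excluding multiple resonances by random parameters in the sampling function is an idea of Chulaevsky \cite{Chu}. His expansions use functions with shrinking supports, which rules out analyticity. Here we use trigonometric interpolation on the small sets where approximate eigenfunctions concentrate, within a multi-scale analysis of the type of von Dreifus and Klein \cite{vDK}. The discrepancy bound uses a form of the method of Bombieri and Pila \cite{BP}. The last step of Theorem \ref{false} is related to the two-center argument of \cite{LW}.

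Finally, we say what is not proved. We do not know whether the exponent $p+\varepsilon$ holds for every analytic potential when $b\geq2$. We also do not prove a lower bound matching \eqref{clean} for almost every potential.

\section{Main results}

Let $H$ be self-adjoint on $\ell^2(\Z^d)$ with
\begin{equation}\label{decay}
|H(n,n')|\leq C_1e^{-c_1|n-n'|},\qquad |n|=\max_i|n_i|,
\end{equation}
and fix $K$ with $\sigma(H)\subset[-K+1,K-1]$. Write $B_\ell(n)=\{m\in\Z^d:|m-n|\leq\ell\}$ for the cube of radius $\ell$, and $B_\ell=B_\ell(0)$. Let $H_\Lambda$ be the restriction of $H$ to $\Lambda\subset\Z^d$, and let $G_\Lambda(z)=(H_\Lambda-z)^{-1}$. For $0<\gamma\leq c_1/2$ and bounded $u$, set
\[
u^*(n)=u^*_\gamma(n)=\sup_{m}e^{-\gamma|m-n|}|u(m)|.
\]

\begin{definition}
A site $n$ is \emph{good} at $z\in\mathbb C$ if $|u(n)|\leq\frac34u^*(n)$ for every bounded $u$ such that $(H-z)u=0$ on $B_{|n|/2}(n)$. Otherwise it is \emph{bad}. An \emph{$(L,R)$-chain} at $z$ is a sequence $n_0,\dots,n_k$ such that $|n_0|\leq R$, $|n_k|>2R$, $|n_i-n_{i-1}|\leq L$, and $n_1,\dots,n_k$ are bad.
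\end{definition}

\begin{theorem}\label{main}
There are $A$, $C$ and $t_0$, depending only on $d,p,\phi,K,\gamma,c_1,C_1$, with the following property. Let $t\geq t_0$ and $A\log t\leq R\leq t$. Suppose that for every $E\in[-K,K]$ there is no $(A\log t,R)$-chain at $E+i/t$. Then
\[
\langle|X_H|_\phi^p\rangle(t)\leq CR^p .
\]
\end{theorem}

Fix $0<c_2\leq\min(c_1,1)$ and $0<\zeta<1$. Following \cite{Liu23}, a cube $\Lambda$ of radius $\ell$ is in \emph{class G} if $|G_\Lambda(z)(m,m')|\leq e^{-c_2|m-m'|}$ whenever $|m-m'|\geq\ell/10$. It is in \emph{class SG} if also $\|G_\Lambda(z)\|\leq e^{\ell^\zeta}$.

\begin{corollary}\label{cor}
Let $\delta,\varsigma\in(0,1)$ and $\epsilon_0,N_0>0$. Assume that one of the following holds for all $z=E+i\epsilon$ with $|E|\leq K$ and $0<\epsilon\leq\epsilon_0$.
\begin{enumerate}
\item[(i)] For each $|n|\geq N_0$ there is $N\in[|n|/100,|n|/10]$ such that $B_{N/6}(n)$ contains at most $N^{\varsigma-\delta}$ pairwise disjoint cubes of radius $\lfloor N^\delta\rfloor$ which are not in class G.
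\item[(ii)] For each $N\geq N_0$, the cube $B_{\lfloor N^\varsigma\rfloor}(n)$ is in class SG for all but $N^{1-\delta}$ sites $n\in B_N$.
\end{enumerate}
Then for all $t\geq2$,
\[
\langle|X_H|_\phi^p\rangle(t)+\langle|\tilde X_H|_\phi^p\rangle(t)\leq C(\log t)^{p/\delta}.
\]
\end{corollary}

\begin{remark}
The hypotheses of \cite[Theorem 2.2]{Liu23} (with $\xi=\delta$) and of \cite[Corollary 2.3]{Liu23} imply (i) and (ii), respectively. The bound there is $(\log t)^{p/\delta+\varepsilon}$. Theorem \ref{main} itself needs no sublinear bound: the bad sites may have positive density.
\end{remark}

\section{Proof of Theorem \ref{main} and Corollary \ref{cor}}

Below, $C$ and $c$ are large and small positive constants. For $U\subset\Z^d$, $\partial U$ is the set of sites of $U$ at distance one from the complement $U^c$.

\begin{lemma}\label{max}
Let $u$ be bounded.
\begin{enumerate}
\item If $a\geq0$ and $|u(m)|\leq a+\frac34u^*(m)$ for all $m\notin Y$, then for every $n$,
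\[
u^*(n)\leq4a+\sup_{y\in Y}e^{-\gamma|n-y|}|u(y)|.
\]
\item If $U$ is finite, then $\|[H,\one_U]u\|\leq C|U|\max_{\partial U}u^*$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $e^{-\gamma|m-n|}u^*(m)\leq u^*(n)$, the number $u^*(n)$ is at most the larger of $a+\frac34u^*(n)$ and the supremum over $Y$. This proves (1).

The entry $(m,m')$ of the commutator vanishes unless exactly one of $m,m'$ is in $U$. In that case a shortest path from $m$ to $m'$ meets $\partial U$, so $|u(m')|\leq e^{\gamma|m-m'|}\max_{\partial U}u^*$. Summing over $m,m'$ with \eqref{decay} gives (2).
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{main}]
Assume $\|\phi\|=1$, and put $L=A\log t$. Let $z=E+i/t$ and $u=(H-z)^{-1}\phi$, so that $\|u\|\leq t$. Let $Y$ be the union of $B_R$ and the set of bad sites. For large $t$ and $m\notin Y$, the cube $B_{|m|/2}(m)$ misses the support of $\phi$. Lemma \ref{max} thus gives $u^*(n)\leq te^{-\gamma\operatorname{dist}(n,Y)}$.

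Let $Y_0$ be the set of sites reachable from $B_R$ by steps of length at most $L$ within $Y$. By hypothesis, $Y_0\subset B_{2R}$. Let $U\subset B_{3R}$ be the $\lfloor L/2\rfloor$-neighborhood of $Y_0$. Then $\operatorname{dist}(\partial U,Y)\geq\lfloor L/2\rfloor$. Since $(H-z)\one_{U^c}u=-[H,\one_U]u$, we obtain, for large $A$,
\begin{equation}\label{out}
\|\one_{B_{3R}^c}(H-z)^{-1}\phi\|\leq Ct^2R^de^{-\gamma L/2}\leq t^{-p}.
\end{equation}

Write $e^{-itH}$ as a Cauchy integral over the boundary of the rectangle $|\Re z|\leq K$, $-1\leq\Im z\leq1/t$. There $|e^{-itz}|\leq e$. On the top side we use \eqref{out}. The other sides are at distance at least one from $\sigma(H)$, and on them the Combes--Thomas estimate bounds the left side of \eqref{out} by $Ce^{-cR}$. Hence $\|\one_{B_{3R}^c}e^{-itH}\phi\|\leq Ct^{-p}$ if $A$ is large. The Cauchy--Schwarz inequality and the standard ballistic bound $\langle|X_H|_\phi^{2p}\rangle(t)\leq Ct^{2p}$ now give $\langle|X_H|_\phi^p\rangle(t)\leq(3R)^p+C$.
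\end{proof}

We will verify the hypothesis of Theorem \ref{main} through a local notion. A site $n$ is \emph{$(\ell,\gamma)$-regular} for $H-z$ if
\begin{equation}\label{reg}
|u(n)|\leq e^\ell\max_{B_\ell(n)}|(H-z)u|+\tfrac12u_\gamma^*(n)\quad\text{for all bounded }u.
\end{equation}
Otherwise it is \emph{$(\ell,\gamma)$-singular}. Regularity persists when $\gamma$ decreases. A regular site with $|n|\geq2\ell$ is good at $z$.

\begin{lemma}\label{green}
Let $\ell$ be large. If $\Lambda=B_\ell(n)$ is in class G and $\|G_\Lambda(z)\|\leq e^{c_2\ell/10}$, then $n$ is $(\ell,c_2/2)$-regular for $H-z$.
\end{lemma}

\begin{proof}
We have
\[
u(n)=\sum_{m'\in\Lambda}G_\Lambda(n,m')\Big(((H-z)u)(m')-\sum_{m\notin\Lambda}H(m',m)u(m)\Big).
\]
Distinguishing $|n-m'|\geq\ell/10$ from $|n-m'|<\ell/10$, we find $|G_\Lambda(n,m')H(m',m)|\leq C_1e^{-\frac45c_2|n-m|}$ for $m\notin\Lambda$. Summation gives \eqref{reg}.
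\end{proof}

\begin{lemma}\label{nochain}
Let $t$ be large, $L=A\log t$, $\ell\leq(\log t)^{2/3}$ and $R\geq2(k+1)L$. Suppose that the $(\ell,\gamma)$-singular sites for $H-E$ in $B_{3R}$ are covered by $k$ cubes of radius $3\ell$. Then there is no $(L,R)$-chain at $E+i/t$.
\end{lemma}

\begin{proof}
If $(H-E-i/t)u=0$ on $B_\ell(n)$, then $|(H-E)u|\leq t^{-1}e^{\gamma\ell}u^*(n)$ there. So regular sites outside $B_R$ are good at $E+i/t$. Along a chain, the numbers $|n_i|$ cross $[R,2R]$ in steps of at most $L$, and those in $(R,3R]$ lie in $k$ intervals of length $6\ell$. This forces $R\leq(k+1)L+6k\ell$, which is false.
\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{cor}]
Take $\gamma=c_2/2$, $L=A\log t$ and $R=\lceil(A'\log t)^{1/\delta}\rceil$ with $A'$ large. Suppose there is an $(L,R)$-chain at $E+i/t$.

In case (i), choose a site $n$ of the chain with $||n|-3R/2|\leq L$, and let $N$ be given by (i). For large $A'$, the radius $\ell=\lfloor N^\delta\rfloor$ satisfies $\ell\geq L$ and $e^{c_2\ell/10}\geq t$. Since $\|G_\Lambda\|\leq t$ always holds, Lemma \ref{green} shows that $B_\ell(m)$ is not in class G for any bad $m\in B_{N/12}(n)$. On its way out of $B_{N/12}(n)$, the chain visits at least $cN/\ell$ sites at mutual distances greater than $2\ell$. This contradicts (i).

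In case (ii), the chain has at least $R/L$ distinct bad sites in $B_{3R}\setminus B_R$. By Lemma \ref{green} there are at most $(3R)^{1-\delta}$ such sites. This is impossible for large $A'$.

Theorem \ref{main} gives the bound for large $t$, and the ballistic bound gives it for the remaining $t$. Integration in $t$ gives the averaged bound.
\end{proof}

\section{Applications}

Let $S$ be self-adjoint and translation invariant, and let it satisfy \eqref{decay}. Let $\mathcal A\subset[0,1]^{b'}$ be a set of frequencies. For $\alpha\in\mathcal A$, let $(f_\alpha^n)_{n\in\Z^d}$ be an action of $\Z^d$ on $\T^b$. We assume that, with $\|\cdot\|_\T$ the distance to the integer lattice in the maximum norm,
\begin{align}
\|f_\alpha^nx-x\|_\T&\geq\kappa|n|^{-\tau}\quad(n\neq0),\label{dio}\\
\|f_\alpha^nx-f_{\alpha'}^nx'\|_\T&\leq C(1+|n|)^C(|\alpha-\alpha'|+\|x-x'\|_\T).\label{lip}
\end{align}
Examples are the shifts $f^n_\alpha x=x+n_1\alpha_1+\dots+n_d\alpha_d$ with $\alpha_i\in[0,1]^b$, and, for $d=1$, the skew-shifts $f_\alpha x=(x_1+\alpha,x_2+x_1,\dots,x_b+x_{b-1})$. In both cases $\mathcal A$ may be the set of all $\alpha$ satisfying \eqref{dio}. For $\lambda\geq1$ and $v:\T^b\to\R$, we consider
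\[
H_x=\lambda^{-1}S+v(f_\alpha^nx)\delta_{nn'},\qquad
\mathcal M_p(t)=\sup_{x\in\T^b}\big(\langle|X_{H_x}|_\phi^p\rangle(t)+\langle|\tilde X_{H_x}|_\phi^p\rangle(t)\big).
\]

Let $(e_j)$ be the real trigonometric system $1,\cos2\pi q\cdot y,\sin2\pi q\cdot y$ on $\T^b$, and let $q_j$ be the frequency of $e_j$. With $\xi_j$ independent and uniform in $[-1,1]$, define the random entire function
\[
w_\xi=\sum_j\xi_je^{-|q_j|\log(2+|q_j|)}e_j .
\]
A property holds for \emph{typical} $v$ if, for every Lipschitz $v_0$, it holds almost surely for $v=v_0+w_\xi$. Let $C^\omega_\rho$ be the Banach space of real functions on $\T^b$ with a bounded holomorphic extension to $|\Im y|<\rho$. A typical property holds on a prevalent subset of each $C^\omega_\rho$, in the sense of \cite{HSY}.

\subsection{Shifts and skew-shifts: arbitrary $d$ and $b$}

\begin{theorem}\label{typ}
Fix $S$ and a family of actions satisfying \eqref{dio} and \eqref{lip}. For typical $v$ there is $\lambda_0$ such that for all $\lambda\geq\lambda_0$, all $\alpha\in\mathcal A$, all $p>0$ and all finitely supported $\phi$,
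\[
\mathcal M_p(t)\leq C(\log t)^p,\qquad t\geq2 .
\]
\end{theorem}

We need three lemmas. The first will also be used in the proof of Theorem \ref{false}.

\begin{lemma}\label{interp}
Let $0<\varrho'\leq\varrho\leq1/2$. Let $Y_1,\dots,Y_k\subset\T^b$ be $\varrho$-separated sets whose union $Y$ is $\varrho'$-separated. For each $y\in Y$ there is a real trigonometric polynomial $P_y$ which equals $1$ at $y$, vanishes on $Y\setminus\{y\}$, and satisfies
\[
\deg P_y\leq Ck\varrho^{-1}\log(1/\varrho),\qquad\|P_y\|_\infty\leq(C/\varrho')^{2k},\qquad C=C(b).
\]
\end{lemma}

\begin{proof}
First consider a single $\varrho$-separated set. It has at most $(2/\varrho)^b$ points. Let $m=\lceil1/\varrho\rceil$, $q=\lceil C\log(1/\varrho)\rceil$ and
\[
F(y)=\prod_{i=1}^b\Big(\frac{\sin\pi my_i}{m\sin\pi y_i}\Big)^{2q}.
\]
Then $0\le F\leq F(0)=1$, and $F(y)\leq4^{-q}$ for $\|y\|_\T\geq\varrho$. So the matrix $(F(y-y'))$ is within $1/2$ of the identity as an operator on $\ell^1$. Inverting it gives $P_y$ as a combination of translates of $F$, with $\|P_y\|_\infty\leq2$.

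In general, for each $i$ apply this to the $\varrho/2$-separated set $\{y\}\cup\{y'\in Y_i:\|y'-y\|_\T\geq\varrho/2\}$. At most one point $y'\in Y_i$ is omitted. If so, multiply by $s(\cdot-y')/s(y-y')$, where $s(y)=\sum_j\sin^2\pi y_j\geq4\|y\|_\T^2$. Now take the product over $i$.
\end{proof}

The next lemma says that resonances have bounded multiplicity, simultaneously for all values of the parameters.

\begin{lemma}\label{wegner}
Let $r=b+b'+3$, $\sigma>\tau$ and $\nu\in\N$. For typical $v$ and all large $\ell\in\N$, the following holds for all $\lambda\geq1$, $\alpha\in\mathcal A$, $x\in\T^b$ and $|E|\leq K$. There do not exist unit vectors $\psi_1,\dots,\psi_r$ supported in $B_{\ell^\nu}$ and pairwise disjoint sets $U_1,\dots,U_r$, each a union of at most $r$ cubes of radius $\ell$ centered in $B_{\ell^\nu}$, such that
\begin{equation}\label{quasi}
\|(H_x-E)\psi_j\|\leq e^{-\ell^\sigma},\qquad\|\one_{U_j^c}\psi_j\|\leq e^{-\sqrt\ell},\qquad j=1,\dots,r.
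\end{equation}
\end{lemma}

\begin{proof}
Put $N=\ell^\nu$ and $\eta=e^{-\ell^\sigma}$. The supremum and the Lipschitz constant of $v_0+w_\xi$ are bounded independently of $\xi$. The parameter $(\lambda^{-1},\alpha,x,E)$ ranges over a bounded subset of $\R^{r-1}$. By \eqref{lip}, we may restrict it to a net of at most $(N^C/\eta)^{r-1}$ admissible values, if we replace $\eta$ by $2\eta$ in \eqref{quasi}. There are at most $N^C$ choices of the sets $U_j$. Fix the parameter and these sets, and let $\mathcal E$ be the closed set of $\xi$ for which the vectors $\psi_j$ exist. By the Borel--Cantelli lemma, it suffices to prove, uniformly in these choices, that
\begin{equation}\label{prob}
\mathbb P(\mathcal E)\leq\eta^re^{o(\ell^\sigma)}.
\end{equation}

Apply Lemma \ref{interp} to the images of the cubes under $m\mapsto f_\alpha^mx$. By \eqref{dio}, we can take $\varrho=c\ell^{-\tau}$ and $\varrho'=cN^{-\tau}$. We obtain trigonometric polynomials $w_1,\dots,w_r$ of degree at most $Q=C\ell^\tau\log\ell$ such that
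\[
\|w_j\|_\infty\leq N^C,\qquad w_j(f_\alpha^mx)=\one_{U_j}(m)\quad\text{for }m\in U_1\cup\dots\cup U_r .
\]
Condition on all $\xi_i$ with $|q_i|>Q$, and regard $\mathcal E$ as a subset of $[-1,1]^J$, where $J\leq CQ^b$. Adding $\sum_js_jw_j$ to $v$ translates $\xi$ by a vector $\hat w(s)$, linear in $s\in\R^r$. Since $Q\log Q=o(\ell^\sigma)$, there is $\beta=e^{-o(\ell^\sigma)}$ such that $|\hat w(s)|\leq1/J$ for $s\in[0,\beta]^r$. Let
\[
D=|B_N|^r,\qquad\mathcal T=(10D\eta\,\Z\cap[0,\beta])^r .
\]

We claim that every $\xi\in\R^J$ satisfies $\xi+\hat w(s)\in\mathcal E$ for at most $D$ values $s\in\mathcal T$. Let $s\neq s'$ be two such values, with operators $H,H'$ and vectors $\psi_j,\psi_j'$. Choose $j$ with $|s_j-s_j'|=|s-s'|\geq10D\eta$. By self-adjointness,
\[
|(\psi_j',(H-H')\psi_j)|\leq4\eta .
\]
The operator $H-H'$ is a multiplication operator of norm at most $N^C|s-s'|$, and it equals $s_j-s_j'$ on $U_j$. Therefore
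\[
|(\psi_j',\psi_j)|\leq\frac{4\eta}{10D\eta}+N^Ce^{-\sqrt\ell}<\frac1D .
\]
So the unit vectors $\psi_1\otimes\dots\otimes\psi_r$ attached to different values of $s$ have inner products of modulus less than $1/D$. They lie in a space of dimension $D$. Any $D+1$ of them would have a strictly diagonally dominant Gram matrix, which is impossible. This proves the claim.

The sets $\mathcal E-\hat w(s)$, $s\in\mathcal T$, lie in $[-1-1/J,1+1/J]^J$ and cover each point at most $D$ times. Hence the conditional probability of $\mathcal E$ is at most $eD/|\mathcal T|\leq eD(10D\eta/\beta)^r$. This gives \eqref{prob}.
\end{proof}

The third lemma is the deterministic step of the multi-scale analysis. Regularity refers to $H-E$ with $E$ real.

\begin{lemma}\label{step}
Fix $\gamma_*>0$. There is $C_0$ such that the following holds for large $L$ and $\gamma_*\leq\gamma\leq c_1/2$. Let $k\geq1$ and $h\geq\max(\ell,(\log L)^2)$ be integers with
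\[
\gamma':=\gamma-C_0kh/L\geq\gamma/2 .
\]
Suppose that the $(\ell,\gamma)$-singular sites in $B_L(n)$ are covered by $k$ cubes of radius $h$, and that $n$ is $(L,\gamma')$-singular. Then there is a unit vector $\psi$ supported in $B_L(n)$ with $\|(H-E)\psi\|<e^{-\gamma h/2}$.
\end{lemma}

\begin{proof}
Take $n=0$ and suppose that no such $\psi$ exists. For bounded $u$, put
\[
a=e^\ell\max_{B_L}|(H-E)u|,\qquad\Phi(s)=\sup_{|y|\geq s}e^{-\gamma|y|}|u(y)|.
\]
Call an interval $(s_1,s_2)\subset[0,L/2]$ with integer endpoints \emph{free} if $s_2-s_1\geq h$ and all sites with $s_1<|m|<s_2$ are $(\ell,\gamma)$-regular. Given a free interval, let $\mu=\max_{B_{s_1}}|u|$. Lemma \ref{max}(1) gives
\begin{equation}\label{ann}
u^*(m)\leq4a+e^{-\gamma(|m|-s_1)}\mu+e^{\gamma|m|}\Phi(s_2),\qquad s_1\leq|m|\leq s_2 .
\end{equation}
Apply our supposition to $\one_Uu$, where $U=B_{s_1+h}$. By Lemma \ref{max}(2) and \eqref{ann},
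\[
\mu\leq e^{\gamma h/2}\|(H-E)\one_Uu\|\leq CL^de^{\gamma h/2}\big(a+e^{-\gamma h}\mu+e^{\gamma(s_1+h)}\Phi(s_2)\big).
\]
Since $2CL^d\leq e^{\gamma h/2}$, it follows that $\mu\leq e^{\gamma h}a+e^{\gamma(s_1+2h)}\Phi(s_2)$. Using \eqref{ann} again, we obtain for $0\leq s_0\leq s_1$
\begin{equation}\label{pass}
\Phi(s_0)\leq4a+e^{-\gamma s_0}\mu+\Phi(s_2)\leq5e^{\gamma(s_1-s_0+2h)}\big(a+\Phi(s_2)\big).
\end{equation}

The norms of the singular sites lie in $k$ intervals of length $2h$. So there are at most $k+1$ disjoint free intervals which cover $[0,L/2]$ up to a set of length $6kh$. Apply \eqref{pass} to them in order, with $s_0$ equal to $0$ at first and then to the previous right endpoint. This gives
\[
|u(0)|\leq e^{Ckh}\big(a+\Phi(L/4)\big)\leq e^{Ckh}\big(a+e^{-C_0kh/4}u^*_{\gamma'}(0)\big),
\]
with $C$ independent of $C_0$. For large $C_0$ this says that $0$ is $(L,\gamma')$-regular, a contradiction.
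\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{typ}]
Let $\sigma=\tau+1$, fix an integer $\theta>2\sigma$, and let $v$ satisfy Lemma \ref{wegner} with $\nu=2\theta^2$. Take a large integer $\ell_*$, and define
\[
\ell_0=\lceil2\ell_*^\sigma\rceil,\quad\ell_{k+1}=\ell_k^\theta,\qquad\gamma_0=\frac{c_1}2,\quad\gamma_{k+1}=\gamma_k-C_0r\frac{\lceil\sqrt{\ell_{k+1}}\,\rceil}{\ell_{k+1}} .
\]
Then $\gamma_k\geq c_1/4$ for all $k$. We prove the following by induction.

\smallskip
$(P_k)$ For all $\alpha$, $x$ and $|E|\le K$, no cube of radius $\ell_{k+1}^2$ contains $r$ sites which are $(\ell_k,\gamma_k)$-singular and at mutual distances greater than $3\ell_k$.
\smallskip

Since a translate of $H_x$ is again of the form $H_{x'}$, it suffices to consider cubes centered at $0$.

Let $\lambda\geq\lambda_0=Ce^{\ell_0}$. If $|v(f_\alpha^nx)-E|\geq e^{-\ell_0}$, then
\[
|u(n)|\leq e^{\ell_0}\big(|((H_x-E)u)(n)|+C\lambda^{-1}u^*(n)\big),
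\]
so $n$ is $(\ell_0,\gamma_0)$-regular. Thus a singular site satisfies $\|(H_x-E)\delta_n\|\leq2e^{-\ell_0}\leq e^{-\ell_*^\sigma}$. Lemma \ref{wegner} at scale $\ell_*$, with $\psi_j=\delta_{n_j}$ and $U_j=B_{\ell_*}(n_j)$, proves $(P_0)$.

Assume $(P_k)$, and write $\ell=\ell_k$, $L=\ell_{k+1}$. Suppose that $n_1,\dots,n_r$ violate $(P_{k+1})$. By $(P_k)$, the set $Y_j$ of $(\ell,\gamma_k)$-singular sites in $B_L(n_j)$ is covered by at most $r-1$ cubes of radius $3\ell$ centered in $Y_j$. Enlarge these cubes to radius $4\ell$ and call their union $U_j$. The sets $U_j$ are pairwise disjoint. Lemma \ref{step} with $h=\lceil\sqrt L\,\rceil$ gives unit vectors $\psi_j$ supported in $B_L(n_j)$ with
\[
\|(H_x-E)\psi_j\|\leq\eta:=e^{-c_1\sqrt L/8}\leq e^{-(4\ell)^\sigma}.
\]
Lemma \ref{max}(1) applies to $\psi_j$ with $Y=Y_j$ and $a=e^\ell\eta$, since its hypothesis is trivial outside $B_L(n_j)$. Hence $|\psi_j|\leq4e^\ell\eta+e^{-c_1\ell/4}$ outside $U_j$, and $\|\one_{U_j^c}\psi_j\|\leq e^{-\sqrt{4\ell}}$. This contradicts Lemma \ref{wegner} at scale $4\ell$, and proves $(P_{k+1})$.

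For large $t$, choose $k$ with $\ell_k\leq(\log t)^{2/3}<\ell_{k+1}$, and let $R=2rA\log t$. Then $3R\leq\ell_{k+1}^2$. By $(P_k)$, the $(\ell_k,c_1/4)$-singular sites in $B_{3R}$ are covered by $r-1$ cubes of radius $3\ell_k$. Lemma \ref{nochain} and Theorem \ref{main} finish the proof.
\end{proof}

\subsection{Discrepancy: $d=1$, $b\geq2$}

From now on $d=1$, $b\geq2$ and $f_\alpha^nx=x+n\alpha$. Let $\mathcal D$ be the set of $\alpha\in[0,1]^b$ such that for each $\varepsilon>0$ there is $c>0$ with
\begin{equation}\label{D}
\|q\cdot\alpha\|_\T\geq c|q|^{-b-\varepsilon},\qquad\|n\alpha\|_\T\geq c|n|^{-1/b-\varepsilon}
\end{equation}
for all nonzero $q\in\Z^b$ and $n\in\Z$. This set has full measure. A semi-algebraic set has degree at most $B$ if it is described by sign conditions on $s$ polynomials of degree at most $B/s$.

\begin{theorem}\label{disc}
Let $\alpha\in\mathcal D$ and $\varepsilon>0$. There is $C=C(\alpha,\varepsilon)$ such that for all $N\geq C$, all $x$, and all semi-algebraic $\Theta\subset[0,1]^b$ of degree at most $B$ and measure at most $N^{-C}$,
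\[
\#\{|n|\leq N:x+n\alpha\in\Theta\bmod\Z^b\}\leq CB^CN^{\frac{b-1}{b+1}+\varepsilon}.
\]
\end{theorem}

We use the Yomdin--Gromov lemma in the form of \cite[Theorem 1]{BN}. A semi-algebraic set of dimension at most $k$ and degree at most $B$, in a fixed bounded box, is covered by at most $C_\mu B^C$ images of $(0,1)^k$ under maps of $C^\mu$ norm at most $C_\mu$. Here $C$ and $C_\mu$ may depend on the box, and $C_\mu$ also depends on $\mu$.

\begin{proof}
Let $\varepsilon$ be small. Multiply the nonzero polynomials describing $\Theta$ by $\prod_iy_i(1-y_i)$, and let $\Gamma$ be the zero set of the product in $[0,1]^b$. A ball which is centered in $\Theta$ and misses $\Gamma$ lies in $\Theta$. So every point of $\Theta$ is within $\eta=N^{-C'}$ of $\Gamma$, where $C'$ can be made as large as we wish by increasing $C$. Take $x\in[0,1]^b$ and put
\[
Z(s,y)=(Ns,\,x+Ns\alpha-y)\in\R^{1+b}.
\]
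Each $n$ that we count gives a point $(s,y)\in[-1,1]\times\Theta$ with $s=n/N$ and $Z(s,y)\in\Z^{1+b}$. Call these points \emph{marked}.

\emph{Step 1: auxiliary polynomials.} Choose an integer $D$ and $\mu=\lceil(2D+1)/\varepsilon\rceil$ such that
\begin{equation}\label{count}
D\binom{D+b+1}{b+1}>(2D+1)\mu^b .
\end{equation}
This is possible because the left side has order $D^{b+2}$ and the right side has order $D^{b+1}$. Cover $\Gamma$ by $CB^C$ charts $\varphi:(0,1)^{b-1}\to\R^b$ of bounded $C^\mu$ norm. Divide $[-1,1]\times(0,1)^{b-1}$ into $CN^{b\varepsilon}$ boxes of side at most $N^{-\varepsilon}$. Fix one chart and one box.

Consider the integer polynomials $P$ in $1+b$ variables, of degree at most $D$, with coefficients in $[0,N^D]$. The function $g_P(s,\omega)=P(Z(s,\varphi(\omega)))$ has $C^\mu$ norm at most $CN^{2D}$. It has at most $\mu^b$ Taylor coefficients of order less than $\mu$ at the center of the box. By \eqref{count} and the pigeonhole principle, there are two polynomials for which all these coefficients agree within $1/N$. Let $P\neq0$ be their difference. Taylor's formula gives
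\[
|g_P|\leq C/N+CN^{2D-\varepsilon\mu}\leq C/N\quad\text{on the box}.
\]
If $(s,y)$ is marked, $(s,\omega)$ is in the box and $|y-\varphi(\omega)|\leq\eta$, then the integer $P(Z(s,y))$ has modulus less than one, so it is zero.

Since $P\neq0$, some partial derivative $P_1$ of $P$, possibly $P$ itself, vanishes at $Z(s,y)$ and has nonzero gradient there. We thus have a list of $CB^CN^{b\varepsilon}$ integer polynomials $P_1$, of degree at most $D$ and with coefficients $O(N^D)$, such that each marked point is a nonsingular zero of some $g=P_1\circ Z$.

\emph{Step 2: reduction of the dimension.} At such a point, $\nabla P_1$ is a nonzero integer vector of size $O(N^{2D})$. By \eqref{D},
\[
|\partial_sg(s,y)|=N|(1,\alpha)\cdot\nabla P_1|\geq cN^{-2D(b+1)} .
\]
The first two derivatives of $g$ are $O(N^{2D})$. Choose $y'\in\Gamma$ with $|y-y'|\leq\eta$. If $C'$ is large, the intermediate value theorem gives $s'$ with $|s'-s|\leq1/N$ such that $(s',y')$ lies in
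\[
\Sigma=\{(s',y')\in[-2,2]\times\Gamma:\ g(s',y')=0,\ \partial_sg(s',y')\neq0\}.
\]
The fibers of $\Sigma$ over $\Gamma$ are finite, so $\dim\Sigma\leq b-1$. Its degree is at most $CB$. Let $\varrho=N^{-\frac1{b+1}-\varepsilon}$. By the Yomdin--Gromov lemma, the $1/N$-neighborhood of $\Sigma$ is covered by $CB^C\varrho^{1-b}$ boxes of side $\varrho$.

Suppose one such box contains two marked points with $n\neq n'$. Then $|n-n'|\leq\varrho N$ and $\|(n-n')\alpha\|_\T\leq\varrho$. By \eqref{D}, $N^{-\varepsilon(1+1/b)}=\varrho(\varrho N)^{1/b}\geq cN^{-\varepsilon}$, which is false for large $N$. So the total count is at most $CB^CN^{b\varepsilon}\varrho^{1-b}\leq CB^CN^{\frac{b-1}{b+1}+2b\varepsilon}$.
\end{proof}

\begin{remark}
The exponent $\frac{b-1}{b+1}$ is optimal. For almost every $\alpha$, it is shown in \cite{LPTWZZ} that a hyperplane can contain $N^{\frac{b-1}{b+1}-\varepsilon}$ points of the orbit. The upper bound in that paper has the exponent $\frac{b-1}b$.
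\end{remark}

\subsection{Shifts: $d=1$, $b\geq2$}

We say that $H_x$ satisfies \emph{LDT} if the following holds for some $c,C,c_2>0$ and $\zeta<1$. For all large $\ell$ and all $|E|\leq K$, there is a semi-algebraic set $\Theta\subset[0,1]^b$, of degree at most $\ell^C$ and measure at most $e^{-\ell^c}$, such that $B_\ell$ is in class SG for $H_x-E$ whenever $x\notin\Theta$.

For analytic $v$ and $\alpha\in\mathcal D$, LDT is known in two cases \cite[Theorems 3.1 and 3.8]{Liu22}:
\begin{enumerate}
\item[a.] $S$ is the discrete Laplacian $\Delta$, and the Lyapunov exponent is positive at all energies;
\item[b.] $v$ is non-constant and $\lambda\geq\lambda_0(S,v,\alpha)$.
\end{enumerate}
The exceptional set is made semi-algebraic by the usual polynomial approximation of $v$; see \cite[p.~56]{Bbook} and \cite[Section 4]{LPTWZZ}.

\begin{theorem}\label{every}
\leavevmode
\begin{enumerate}
\item If $\alpha\in\mathcal D$ and $H_x$ satisfies LDT, then for every $\varepsilon>0$,
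\[
\mathcal M_p(t)\leq C(\log t)^{\frac{b+1}2p+\varepsilon},\qquad t\geq2 .
\]
\item For typical $v$, one has $\mathcal M_p(t)\leq C(\log t)^p$, $t\geq2$, for all $\alpha\in\mathcal D$ and $\lambda\geq1$ for which $H_x$ satisfies LDT.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $0<\delta<2/(b+1)$, $\gamma=c_2/2$ and $\ell=\lfloor N^{\varepsilon}\rfloor$ with $\varepsilon$ small. By LDT, Lemma \ref{green} and Theorem \ref{disc}, for large $N$ and all $x,E,n$,
\begin{equation}\label{sub}
\#\{m\in B_N(n):m\text{ is }(\ell,\gamma)\text{-singular}\}\leq N^{1-\delta}.
\end{equation}
Take $R=\lceil(A'\log t)^{1/\delta}\rceil$ with $A'$ large, and $N=3R$. Then Lemma \ref{nochain} and Theorem \ref{main} give (1).

For (2), we use that $1/b<2/(b+1)$ to choose
\[
1/b<\tau<\sigma<\sigma'<\delta<2/(b+1).
\]
The set $\mathcal D$ is covered by countably many sets $\mathcal A$ satisfying \eqref{dio} with this $\tau$. Let $v$ satisfy Lemma \ref{wegner} with $\nu=3$ for each of them. By \eqref{sub}, Lemma \ref{step} applies with $L=N$, $k=\lceil N^{1-\delta}\rceil$ and $h=\lceil N^{\sigma'}\rceil$. So for each $(N,\gamma/2)$-singular site $n$, there is a unit vector $\psi$ supported in $B_N(n)$ with $\|(H_x-E)\psi\|\leq e^{-N^\sigma}$. By Lemma \ref{wegner} with $U_j=B_N(n_j)$, the interval $B_{N^2}$ does not contain $r$ such sites at mutual distances greater than $3N$. Now apply Lemma \ref{nochain} and Theorem \ref{main} with $N=\lfloor(\log t)^{2/3}\rfloor$ and $R=2rA\log t$.
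\end{proof}

\begin{remark}
Part (1) improves the exponent $pb+\varepsilon$ of \cite{LPTWZZ} for every $b\geq2$, under the same assumptions on the potential and for almost every $\alpha$.
\end{remark}

\subsection{Lower bounds: $d=1$, $b\geq2$}

Let $H_x=\Delta+v(x+n\alpha)\delta_{nn'}$ with $\alpha\in\mathcal D$, and let $\phi=\delta_0$. Let $\mathcal U$ be the set of $v\in C^\omega_\rho$ whose Lyapunov exponent is positive at all real energies. It contains all large multiples of any non-constant $v$ \cite{Bjam}. It is open, since the Lyapunov exponent is continuous in the analytic cocycle \cite{DK}. By Theorem \ref{every}, \eqref{clean} holds for almost every $v\in\mathcal U$. In the sense of category, the opposite is true.

\begin{theorem}\label{false}
For all $v$ in a residual subset of $\mathcal U$ and all $p>0$,
\[
\limsup_{T\to\infty}\ \sup_{x\in\T^b}\frac{\langle|\tilde X_{H_x}|_{\delta_0}^p\rangle(T)}{(\log T)^p}=\infty .
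\]
In particular, \eqref{clean} fails for these potentials.
\end{theorem}

We will perturb $v$ so that one eigenvector has $r$ peaks, about $N$ sites apart. The particle then travels a distance of order $rN$ in time $e^{CN}$. Fix
\[
1/b<\tau<\sigma_1<\sigma_2<\sigma_3<\delta<\delta'<2/(b+1).
\]
We use the following barrier property.

\smallskip
(B) Let $x\in\T^b$, $|E|\leq K$, and let $I$ be an interval of $N\geq N_0$ sites. If $H_xu=Eu$ at the interior sites of $I$, then $|u|\leq e^{-N^{\delta'}}\max_I|u|$ at two consecutive sites of $I$.
\smallskip

Each $v\in\mathcal U$ has this property for some $N_0$. Indeed, apply \eqref{sub} with an exponent $\delta''>\delta'$. It gives a subinterval $I'$ of $cN^{\delta''}$ regular sites, more than $\ell$ away from the ends of $I$. Then use Lemma \ref{max}(1) for $\one_Iu$, with $Y=\Z\setminus I'$ and $a=0$.

For fixed $N_0$ and $K$, (B) is a closed condition on $v$, because solutions with given initial data depend continuously on $v$. By Baire's theorem, every ball in $\mathcal U$ contains a ball $\mathcal B$ on which (B) holds with a common $N_0$, and with $K\geq\|v\|_\infty+10$. Fix such a ball $\mathcal B$.

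Given $x$, $|E|\leq K$, sites $W=\{n_1,\dots,n_r\}$ and nonzero reals $a_1,\dots,a_r$, put $\Lambda_\ell=\bigcup_jB_\ell(n_j)$. A pair $(v,\psi)$ is \emph{$(\ell,\sigma)$-tuned} if $\psi$ is real and supported in $\Lambda_\ell$, and
\[
\psi(n_j)=a_j,\qquad\|(H_x-E)\psi\|\leq e^{-\ell^\delta},\qquad\|G_{\Lambda_\ell\setminus W}(E)\|\leq e^{\ell^\sigma}.
\]

\begin{lemma}\label{tune}
Fix $r$, $a_1,\dots,a_r$ and $\tau\leq\sigma_0<\sigma<\delta$. Let $\ell$ be large, depending only on these data, $\alpha$ and $\mathcal B$. Suppose that
\begin{equation}\label{sep}
\|(m-m')\alpha\|_\T\geq e^{-L^{\sigma_0}}\quad\text{for all }L\geq\ell\text{ and all distinct }m,m'\in\Lambda_L .
\end{equation}
Let $(v,\psi)$ be $(\ell,\sigma)$-tuned, and let the $e^{-\ell^\sigma/3}$-neighborhood of $v$ lie in $\mathcal B$. Then there are $(\ell_k,\sigma)$-tuned pairs, with $\ell_k\to\infty$, which converge in $C^\omega_\rho\times\ell^2$ and stay within $e^{-\ell^\sigma/3}$ of $(v,\psi)$. The limit satisfies $H_x\psi_\infty=E\psi_\infty$ and $\psi_\infty(n_j)=a_j$.
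\end{lemma}

\begin{proof}
Let $L=\theta\ell$, where $\theta$ is a fixed integer with $\theta^\sigma\geq4$. It suffices to find an $(L,\sigma)$-tuned pair within $2e^{-\ell^\sigma/2}$ of $(v,\psi)$, and then to iterate.

Add a constant $s\in[0,e^{-\ell^\sigma}]$ to the potential on $\Lambda_L\setminus\Lambda_\ell$. This does not change $(H_x-E)\psi$. It adds $s$ to the Schur complement of the block $\Lambda_\ell\setminus W$ in $H_{\Lambda_L\setminus W}-E$. That complement is self-adjoint of size at most $2rL$, so for a suitable $s$ its inverse has norm at most $CLe^{\ell^\sigma}$. Then
\[
\|G_{\Lambda_L\setminus W}(E)\|\leq CLe^{3\ell^\sigma}\leq e^{L^\sigma}.
\]
Let $\psi'=\psi-G_{\Lambda_L\setminus W}(E)\one_{\Lambda_L\setminus W}(H_x-E)\psi$. Then $\|\psi'-\psi\|\leq e^{-\ell^\delta/2}$, $\psi'(n_j)=a_j$, and $(H_x-E)\psi'=0$ on $\Lambda_L\setminus W$. After a change of the potential at each $n_j$ by $O(e^{-\ell^\delta/2})$, the equation holds on all of $\Lambda_L$. This change does not affect $G_{\Lambda_L\setminus W}$.

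By Lemma \ref{interp}, \eqref{D} and \eqref{sep}, both changes on $\Lambda_L$ are realized exactly by adding to $v$ a trigonometric polynomial of degree $O(L^\tau\log L)$. Its norm in $C^\omega_\rho$ is at most
\[
e^{-\ell^\sigma}\exp\big(CL^\tau\log L+CL^{\sigma_0}\big)\leq e^{-\ell^\sigma/2}.
\]

Each component of $\Lambda_L$ begins and ends with at least $L/2$ sites outside $\Lambda_\ell$, on which $|\psi'|\leq1$. In each of these stretches, (B) gives two consecutive sites where $|\psi'|\leq e^{-(L/2)^{\delta'}}$. Cut $\psi'$ between these two sites and discard the outer part. This does not increase $\|\psi'-\psi\|$, and it gives $\|(H_x-E)\psi'\|\leq e^{-L^\delta}$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{false}]
Let $\mathcal F_{m,p}$ be the set of $v\in\mathcal U$ such that $\langle|\tilde X_{H_x}|_{\delta_0}^p\rangle(T)\leq m(\log T)^p$ for all $x$ and all $T\geq2$. By Fatou's lemma it is closed in $\mathcal U$. By H\"older's inequality, it suffices to treat $p=1,\frac12,\frac13,\dots$. So we only need to show that no ball $\mathcal B$ as above lies in a set $\mathcal F_{m,p}$.

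\emph{Step 1: one peak.} Let $v$ be the center of $\mathcal B$, $x=0$, $W=\{0\}$ and $a_1=1$. Let $\ell$ be large and $\eta=e^{-\ell^{\sigma_1}/2}$. Add $s\in[0,\eta]$ to the potential at the site $0$. As $s$ runs over $[0,\eta]$, the trace of $H_{B_\ell}$ grows by $\eta$, so some eigenvalue sweeps an interval of length at least $\eta/(2\ell+1)$. The spectrum of $H_{B_\ell\setminus\{0\}}$ does not move. Thus for some $s$ there is an eigenvalue $E$ of $H_{B_\ell}$ with
\[
\|G_{B_\ell\setminus\{0\}}(E)\|\leq C\ell^2/\eta\leq e^{\ell^{\sigma_1}}.
\]
Its eigenvector can be normalized by $\psi(0)=1$, and then $\|\psi\|\leq Ce^{\ell^{\sigma_1}}$. Realize the change of potential by Lemma \ref{interp}, and cut $\psi$ on both sides by (B). We obtain an $(\ell,\sigma_1)$-tuned pair whose potential tends to $v$ as $\ell\to\infty$.

Now fix this $\ell$ large and apply Lemma \ref{tune} with $\sigma_0=\tau$. We obtain a constant $M$ and, for arbitrarily large $\ell$, an $(\ell,\sigma_1)$-tuned pair $(v,\psi)$ with $\|\psi\|\leq M-1$ and with $v$ in the concentric ball of half the radius.

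\emph{Step 2: $r$ peaks.} Fix $r\geq2$, and then take such a pair with $\ell$ large. Below, $o(1)$ refers to $\ell\to\infty$. Let $\varrho=e^{-3\ell^{\sigma_1}}$, and let $y$ range over the square $[0,\varrho]^2\times\{0\}\subset\T^b$. The matrix $(H_0)_{B_\ell}$ has an eigenvalue within $e^{-\ell^\delta}$ of $E$. Let $E(y)$ be the eigenvalue of $(H_y)_{B_\ell}$ with the same index. It is continuous in $y$, and $|E(y)-E|\leq C\varrho$. So the Green's function of $H_y$ on $B_\ell\setminus\{0\}$ at $E(y)$ has norm at most $2e^{\ell^{\sigma_1}}$. The eigenvector $\psi_y$ with $\psi_y(0)=1$ therefore satisfies
\[
\|\psi_y-\psi\|\leq CM\varrho\,e^{\ell^{\sigma_1}}\leq1,\qquad\|\psi_y\|\leq M .
\]

There are $\varrho/r$-separated points $y_1,\dots,y_r$ in the square at which $E(y)$ takes a common value $E_*$. To see this, take $r$ equally spaced horizontal segments across the square. Their images under $E(\cdot)$ are intervals. If these have a common point, we are done. Otherwise two of them are disjoint, and a value between the two is attained on each of $r$ equally spaced vertical segments.

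Let $N=\lceil e^\ell\rceil$, $x=y_1$ and $n_1=0$. By \eqref{D}, any $N/2$ consecutive points of an orbit are $N^{-c}$-dense \cite{DrT}. So for $2\le j\le r$ we can choose
\[
n_j\in[(j-1)N,(j-\tfrac12)N]\quad\text{with}\quad\|x+n_j\alpha-y_j\|_\T\leq N^{-c}.
\]
Put $a_1=a_r=1$, and $a_j=1/r$ otherwise. Cut each $\psi_{y_j}$ on both sides by (B), and let $\Psi=\sum_ja_j\psi_{y_j}(\cdot-n_j)$. Then $(v,\Psi)$ is $(\ell,\sigma_3)$-tuned for $x$, $E_*$ and $W=\{n_1,\dots,n_r\}$. Moreover, $\|\Psi\|\leq\sqrt3M$.

We check \eqref{sep} with $\sigma_0=\sigma_2$. Let $m=n_i+k$ and $m'=n_j+k'$ be distinct, with $|k|,|k'|\leq L$. If $L\leq\ell^{2/\sigma_2}$, use
\[
(m-m')\alpha=y_i-y_j+(k-k')\alpha+O(N^{-c})\bmod\Z^b .
\]
Its norm is at least $\varrho/(2r)$. This follows from the separation of the $y_j$ if $k=k'$, and from \eqref{D} if $k\neq k'$. If $L>\ell^{2/\sigma_2}$, then \eqref{D} gives the lower bound $c(rN+2L)^{-\tau}$. Both bounds exceed $e^{-L^{\sigma_2}}$.

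Lemma \ref{tune} now gives a new $v\in\mathcal B$ and a real eigenvector, $H_x\psi=E_*\psi$, such that
\[
\psi(n_j)=a_j,\qquad\|\psi\|\leq2M,\qquad\|\one_{I^c}\psi\|=o(1),\quad I=[-N,rN].
\]

\emph{Step 3: transport.} Let $\Gamma=2K+2$, which bounds the one-step transfer matrices and their inverses, and let $T=\Gamma^{3N}$. For $z=E'+i/T$ with $|E'-E_*|\leq1/T$, put $u=T^{-1}(H_x-z)^{-1}\delta_0$. Then
\[
\|u\|\leq1,\qquad\|(H_x-E_*)u\|\leq\frac3T,\qquad|(u,\psi)|=\frac1{T|E_*-z|}\geq\frac1{\sqrt2}.
\]
Summation by parts gives, for all $n$,
\[
|\psi(n)u(n+1)-\psi(n+1)u(n)|=\Big|\sum_{k\leq n}\psi(k)((H_x-E_*)u)(k)\Big|\leq\frac{6M}T .
\]
Let $\beta_j=u(n_j)/a_j$. The function $u-\beta_j\psi$ vanishes at $n_j$, has modulus at most $6Mr/T$ at $n_j+1$, and solves the eigenvalue equation up to an error $3/T$. Hence
\[
|u-\beta_j\psi|\leq CMrN\Gamma^{2N}/T\leq2^{-N}\quad\text{on }B_{2N}(n_j).
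\]
Evaluating at $n_{j+1}$ gives $|\beta_{j+1}-\beta_j|\leq r2^{-N}$. The intervals $B_{2N}(n_j)$ cover $I$, so $\|\one_I(u-\beta_r\psi)\|=o(1)$. It follows that $1/\sqrt2\leq4M^2|\beta_r|+o(1)$, and thus $|u(n_r)|=|\beta_r|\geq1/(8M^2)$.

By Parseval's formula,
\[
\langle|\tilde X_{H_x}|_{\delta_0}^p\rangle(T)\geq\frac{n_r^p}{\pi T}\int_{|E'-E_*|\leq1/T}T^2|u(n_r)|^2\,dE'\geq\frac1{32\pi M^4}\Big(\frac{r-1}{3\log\Gamma}\Big)^p(\log T)^p .
\]
The constants $M$ and $\Gamma$ do not depend on $r$. For large $r$, we conclude that $v\notin\mathcal F_{m,p}$.
\end{proof}

\end{document}
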